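# A short proof of the Francis–Hell–Stacho characterization of circular-arc graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Francis, Hell and Stacho proved that a graph without universal vertices or twins is a circular-arc graph if and only if its circular completion has no anchored invertible pair. We give a short proof from first principles. The completion is a family of sets closed under complementation, and the absence of an obstruction gives an orientation of incomparable pairs. This orientation tells us where to cut the circle, and a pivot operation makes the remaining orientation transitive. No modular decomposition or characterization of another graph class is needed. The proof is also a certifying recognition algorithm.

## 1. Introduction

### Definitions and statement

We follow [4]. Graphs are finite and nonempty, with a loop at every vertex, and $N[v]$ is the set of neighbours of $v$, including $v$. A vertex is *universal* if it is adjacent to every vertex. Distinct vertices $u,v$ are *twins* if $N[u]=N[v]$.

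A *circular-arc graph* is an intersection graph of arcs of a circle. Since only the order of endpoints matters, we take a circle to be a finite cyclically ordered set, and an arc to be a nonempty set of consecutive points.

Vertices $u,v$ are *comparable* if one of $N[u],N[v]$ contains the other. They *overlap* if they are adjacent and incomparable. The pair $\{u,v\}$ is *spanning* if $N[x]\subseteq N[u]$ for all $x\notin N[v]$, and $N[x]\subseteq N[v]$ for all $x\notin N[u]$. A nonadjacent spanning pair is a *circular pair*. The *type* of an edge is *inclusion* if its ends are comparable, *2-overlap* if they overlap and form a spanning pair, and *1-overlap* otherwise.

Call $H$ a *paired extension* of $G$ if

- $G$ is an induced subgraph of $H$,
- each edge of $G$ has the same type in $G$ and in $H$, and
- each vertex of $H$ belongs to a circular pair of $H$.

A *circular completion* of $G$ is a smallest paired extension.

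A vertex $w$ *avoids* an edge $xy$, possibly a loop, if $w$ is incomparable with both $x$ and $y$, and either $x,y$ are comparable or $w$ is nonadjacent to one of them. It avoids a walk if it avoids all its edges. Walks $x_1\dots x_k$ and $y_1\dots y_k$ *avoid each other* if, for all $i<k$, the vertex $x_i$ avoids $y_iy_{i+1}$ and the vertex $y_{i+1}$ avoids $x_ix_{i+1}$.

For distinct $x,y,z$, the pair $\{x,y\}$ is *$z$-invertible* if there are a walk from $x$ to $y$ and a walk from $y$ to $x$ that avoid each other and are both avoided by $z$. An *anchored invertible pair* is a pair that is $z$-invertible for some $z$.

**Theorem 1** (Francis, Hell and Stacho [4]). *Let $G$ have no universal vertices and no twins. Then $G$ has a circular completion $H$, unique up to isomorphism. Let $z$ be any vertex of $H$ with $N_H[z]$ minimal under inclusion. The following are equivalent.*

*(I) $G$ is a circular-arc graph.*

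*(II) $H$ has no anchored invertible pair.*

*(III) $H$ has no $z$-invertible pair.*

The main theorem of [4] is (I)⇔(II). Its proof also gives (III)⇒(I) when $z$ has minimum degree.

### Previous work

McConnell [11] recognizes circular-arc graphs in linear time. He replaces the arcs through one point by their complements ("flipping") and solves the resulting problem about intervals. Kaplan and Nussbaum [9] gave a simpler linear-time algorithm. Neither algorithm produces an obstruction.

Francis, Hell and Stacho proved Theorem 1 using McConnell's machinery and Hsu's normalized representations [8], and deduced a certifying algorithm. To my knowledge, theirs is the only previous proof. The later work of Cao and Krawczyk [2] finds explicit forbidden configurations for $C_4$-free and chordal graphs, which is a different problem.

### What is new

The contribution is the proof. Each of the three long parts of the original is replaced by a short argument.

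| Task | In [4] | Here |
|---|---|---|
| Describe the completion | Hsu's theorem, an inductive construction, counting, and a separate uniqueness proof (§§4–5) | Enlarge the sets and add their complements (Section 2) |
| Construct intervals | Spans of implication classes, modules, the prime case, substitution, and five forbidden order patterns (§6) | Pivot once at each set, then compare endpoints (Section 4) |
| Choose the arcs to flip | An auxiliary bipartite graph, extremal walks, and eight claims (§8) | One formula and two checks (Section 5) |

The main change is to convert the hypothesis into an orientation at the outset. After that, walks disappear, and every verification involves at most five sets.

Several ideas are borrowed.

- Flipping and the forcing of orientations come from [11], and the use of a minimal anchor follows [4].
- Lemma 2 is a form of normalization [8]. Its two properties also appear, for sets of maximal cliques, in [10].
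- Lemma 6 is an analogue of Ghouila-Houri's theorem on comparability graphs [5]. Its first step is a local form of the triangle lemma [6, 4].
- The lexicographic method of Hell and Huang [7] suggested that modules could be avoided. The pivot itself is the partition step of quicksort on tournaments [1].
- The two endpoint orders in Lemma 7 are those of Dushnik and Miller [3].

No result from these sources is assumed.

## 2. The completion is a family of sets

Throughout, $G$ is as in Theorem 1. Two sets *meet* if they intersect, and otherwise *miss* each other.

A *representation* of a graph assigns to each vertex $v$ a nonempty subset $S_v$ of a finite set $\Omega$, so that $uv$ is an edge exactly when $S_u$ meets $S_v$. It is *tight* if

$$N[u]\subseteq N[v]\iff S_u\subseteq S_v, \tag{T1}$$

$$\{u,v\}\text{ is spanning}\iff S_u\cup S_v=\Omega. \tag{T2}$$

Both implications from right to left hold in every representation.

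**Lemma 2.** *$G$ has a tight representation. If $G$ is a circular-arc graph, it has a tight representation by arcs.*

*Proof.* Start with any representation, for example with $S_v$ the set of edges at $v$. In the second case, start with arcs and allow only arcs. Keeping $\Omega$ fixed, maximize $\sum_v|S_v|$.

Suppose that a set $T\subseteq\Omega$ (an arc, in the second case) meets $S_v$, and that every $S_x$ meeting $T$ meets $S_v$. Then $S_v\cup T$ can replace $S_v$, since the union of two arcs that meet is an arc. By maximality, $T\subseteq S_v$.

If $N[u]\subseteq N[v]$, apply this to $T=S_u$. This proves (T1).

If $\{u,v\}$ is spanning, take $T=\Omega\setminus S_u$. By (T1), every $S_x$ missing $S_v$ lies in $S_u$, and so misses $T$. Also $u$ has a non-neighbour $y$, and $S_y\subseteq T\cap S_v$, so $T$ meets $S_v$. Hence $T\subseteq S_v$, which proves (T2). ∎

Fix a tight representation. The sets $S_v$ are distinct, as $G$ has no twins, so we identify $v$ with $S_v$. Write $\bar x=\Omega\setminus x$, and let

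$$\mathcal F=V(G)\cup\{\bar v: v\in V(G)\}.$$

All members of $\mathcal F$ are nonempty, as $G$ has no universal vertex. Let $H$ be the intersection graph of $\mathcal F$.

**Lemma 3.** *$\mathcal F$ is a tight representation of $H$, and $H$ is the unique circular completion of $G$, up to isomorphism.*

*Proof.* If $x\not\subseteq y$, then $\bar y\in N_H[x]\setminus N_H[y]$. This proves (T1). If $\{x,y\}$ is spanning, then $\bar y\notin N_H[y]$ gives $\bar y\subseteq x$. This proves (T2).

Thus $H$ has no twins, and each $\{x,\bar x\}$ is a circular pair. Edge types agree in $G$ and $H$, since they are read from the same sets. So $H$ is a paired extension.

It remains to embed $H$ as an induced subgraph in an arbitrary paired extension $K$. Call $v\in V(G)$ *single* if $\bar v\notin V(G)$. For each single $v$, choose a circular pair $\{v,v^*\}$ of $K$. By the definition of a circular pair,

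$$x\notin N_K[v^*]\iff N_K[x]\subseteq N_K[v], \tag{1}$$

and the same holds with $v$ and $v^*$ exchanged. Map $H$ to $K$ by fixing $V(G)$ and sending $\bar v$ to $v^*$ for each single $v$.

For $u\in V(G)$ and single $v$, we have

$$u\notin N_K[v^*]\iff N_K[u]\subseteq N_K[v]\iff N_G[u]\subseteq N_G[v]\iff u\text{ misses }\bar v.$$

In the middle equivalence, "⇒" follows by restriction. For "⇐", an inclusion edge of $G$ remains one in $K$, and its direction cannot change because $G$ has no twins.

For single $u$ and $v$, we have

$$u^*\notin N_K[v^*]\iff \{u,v\}\text{ is spanning in }K\iff \{u,v\}\text{ is spanning in }G\iff \bar u\text{ misses }\bar v.$$

For the first equivalence, suppose $u^*\notin N_K[v^*]$. Every $x\notin N_K[u]$ then has $N_K[x]\subseteq N_K[u^*]\subseteq N_K[v]$ by (1), and symmetrically with $u,v$ exchanged. Conversely, if $\{u,v\}$ is spanning in $K$, then $N_K[u^*]\subseteq N_K[v]$, and (1) applies.

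In the second equivalence, "⇒" again follows by restriction. For "⇐", we have $u\cup v=\Omega$, while $u\ne\bar v$ and $u,v\ne\Omega$. So $uv$ is a 2-overlap edge of $G$, and hence of $K$.

The map therefore preserves adjacency and nonadjacency. It is injective because $H$ has no twins. ∎

From now on vertices are sets, adjacency means meeting, and comparability means comparability under inclusion.

## 3. From walks to orientations

An *orientation* of a family of nonempty sets chooses one arrow, $x\to y$ or $y\to x$, for each incomparable pair. In particular, disjoint sets are joined by an arrow. Comparable sets are not.

For $z\in\mathcal F$, let $\mathcal A_z$ be the family of members of $\mathcal F$ incomparable with $z$. An orientation of $\mathcal A_z$ is *$z$-coherent* if there is no path $x\to w\to y$ such that $xy$ is an edge avoided by both $w$ and $z$. By the definition of avoidance, this says:

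> **(Cz)** If $x\to w\to y$, then $x$ and $y$ are incomparable. If moreover $x$ meets $y$, then $w$ meets both of them or $z$ meets both of them.

**Lemma 4.** *For every $z\in\mathcal F$, the graph $H$ has no $z$-invertible pair if and only if $\mathcal A_z$ has a $z$-coherent orientation.*

*Proof.* Define a graph $\Gamma_z$ on the ordered incomparable pairs of $\mathcal A_z$. Join $(x,w)$ to $(y,w)$, and $(w,x)$ to $(w,y)$, whenever $w$ and $z$ both avoid the edge $xy$. An orientation is $z$-coherent exactly when its arrows form a union of components of $\Gamma_z$.

Two walks that avoid each other and are avoided by $z$ give a walk

$$(x_1,y_1),\ (x_1,y_2),\ (x_2,y_2),\ \dots,\ (x_k,y_k)$$

in $\Gamma_z$. Conversely, the coordinate sequences of a walk in $\Gamma_z$ are two such walks, because a vertex avoids the loop at any vertex incomparable with it. Thus $\{x,y\}$ is $z$-invertible exactly when $(x,y)$ and $(y,x)$ lie in one component.

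If this happens for some pair, no orientation is $z$-coherent. Otherwise, exchanging coordinates is an automorphism of $\Gamma_z$ that fixes no component, so it groups the components in pairs. Taking one component from each pair gives a $z$-coherent orientation. ∎

**Lemma 5.** *If $\mathcal F$ consists of arcs, then $\mathcal A_z$ has a $z$-coherent orientation for every $z\in\mathcal F$.*

*Proof.* Let $p(x)$ be the first point of the arc $x$ in the clockwise direction. Incomparable arcs have distinct first points. For incomparable $x,y\in\mathcal A_z$, put $x\to y$ if $p(z),p(x),p(y)$ occur in clockwise order.

Let $w\in\mathcal A_z$, and suppose that $w$ and $z$ avoid an edge $xy$. One of $x,y$ contains the first point of the other, say $p(y)\in x$. Let $J\subseteq x$ be the clockwise arc from $p(x)$ to $p(y)$. If $J$ contains neither $p(w)$ nor $p(z)$, then $x\to w$ if and only if $y\to w$, as required.

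So suppose that $p(s)\in J$ for some $s\in\{w,z\}$. Follow $s$ clockwise from $p(s)$. It reaches $p(y)$, because $s\not\subseteq x$. It then stops inside $y$, because $y\not\subseteq s$. Thus $s$ meets both $x$ and $y$, and $s\subseteq x\cup y$.

Since $s$ avoids $xy$, the arcs $x$ and $y$ must be comparable. But then $s$ lies in one of them, a contradiction. ∎

Lemmas 2–5 prove (I)⇒(II), and (II)⇒(III) is trivial. It remains to prove (III)⇒(I).

## 4. From orientations to intervals

Let $\mathcal Z\subseteq\mathcal F$. An orientation of $\mathcal Z$ is *coherent* if it satisfies (Cz) without the alternative involving $z$:

> **(C)** If $x\to w\to y$, then $x$ and $y$ are incomparable. If moreover $x$ meets $y$, then $w$ meets both of them.

Equivalently, whenever $w$ avoids an edge $xy$, with $w,x,y\in\mathcal Z$, we have $x\to w$ if and only if $y\to w$. Reversing all arrows preserves coherence.

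**Lemma 6.** *If $\mathcal Z$ has a coherent orientation, it has a transitive coherent orientation.*

*Proof.* To *pivot at* $c$, reverse simultaneously all arrows $a\to b$ for which $b\to c\to a$. These are the arrows opposite $c$ in directed triangles. We prove three facts about a pivot in a coherent orientation.

*(i) The result is coherent.* Let $b$ avoid the edge $aa'$. It suffices to show that if the arrow between $a$ and $b$ is reversed, so is the arrow between $a'$ and $b$. Up to reversing all arrows, we may assume that $a\to b\to c\to a$ before the pivot.

By coherence $a'\to b\to c$, so an arrow joins $a'$ and $c$. If $c\to a'$, then $a'\to b$ is reversed, as required.

Otherwise $a'\to c\to a$. By (C), the sets $a,a'$ are incomparable, and $c$ meets both. Now (C), applied to $a\to b\to c$ and to $a'\to b\to c$, shows that $b$ meets both $a$ and $a'$. So $b$ does not avoid $aa'$, a contradiction.

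*(ii) Afterwards $c$ lies on no directed triangle.* The arrows at $c$ are unchanged. Whenever $b\to c\to a$, the arrow between $a$ and $b$ now points from $b$ to $a$.

*(iii) If $d\ne c$ lay on no directed triangle, it still lies on none.* Only arrows of directed triangles are reversed, so the arrows at $d$ are unchanged. A new triangle through $d$ would thus consist of old arrows $a\to d\to b$ and the reversal of an arrow $a\to b$ with $b\to c\to a$.

Since $d\to b\to c$, an arrow joins $c$ and $d$. It completes one of the paths $d\to b\to c$ and $c\to a\to d$ to an old directed triangle through $d$. This is a contradiction.

Now pivot once at each member of $\mathcal Z$, in any order. By (i)–(iii), the result is coherent and has no directed triangle. If $x\to w\to y$, an arrow joins $x$ and $y$ by (C), and it must be $x\to y$. ∎

**Lemma 7.** *If $\mathcal Z$ has a coherent orientation, there are intervals $I_x\subseteq\{1,\dots,2|\mathcal Z|\}$, for $x\in\mathcal Z$, such that*

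$$I_x\text{ meets }I_y\iff x\text{ meets }y,\qquad I_x\subseteq I_y\iff x\subseteq y.$$

*Proof.* By Lemma 6, take the orientation to be transitive. Define a tournament $<$ on symbols $l_x,r_x$, for $x\in\mathcal Z$, as follows:

- $l_x<l_y$ if $x\to y$ or $x\supsetneq y$;
- $r_x<r_y$ if $x\to y$ or $x\subsetneq y$;
- $r_x<l_y$ if $x\to y$ and $x$ misses $y$, and otherwise $l_y<r_x$.

We show that $<$ has no directed triangle. Reversing $\to$ and exchanging the letters $l,r$ reverses $<$. So it suffices to consider triangles with at least two $l$-symbols.

A triangle of three $l$-symbols has two consecutive steps of the same kind, $\to$ or $\supsetneq$. This is impossible, as both relations are transitive.

Suppose that $r_w<l_x<l_y<r_w$. Then $w\to x$, and $w$ misses $x$. Hence $l_w<l_x<l_y$, and $l_w<l_y$ by the previous case. Also $w$ misses $y$: this is clear if $x\supsetneq y$, and follows from (C) if $x\to y$. Therefore $w\to y$ and $r_w<l_y$, a contradiction.

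So $<$ is a linear order, and $l_x<r_x$ for all $x$. Number the symbols in this order and put $I_x=[l_x,r_x]$. By the third rule, $I_x$ misses $I_y$ exactly when $x$ misses $y$. By the first two rules, $l_y<l_x$ and $r_x<r_y$ both hold exactly when $x\subsetneq y$. ∎

## 5. Cutting the circle: proof of (III)⇒(I)

By (T1), the set $z$ is a minimal member of $\mathcal F$. So $\mathcal A_z$ consists of the members of $\mathcal F$ that do not contain $z$. Put $t=\bar z$. Then $t\in\mathcal A_z$, and every member of $\mathcal A_z$ meets $t$.

By Lemma 4, there is a $z$-coherent orientation of $\mathcal A_z$. Define

$$\mathcal Z=\{x\in\mathcal A_z:\ x\subseteq t\ \text{ or }\ x\to t\}.$$

Note that $\mathcal Z$ contains every member of $\mathcal F$ that misses $z$.

**Claim A.** *The orientation is coherent on $\mathcal Z$.*

First observe:

$$\text{if } a\in\mathcal Z \text{ and } a\to b\to t, \text{ then } a\to t \text{ and } a \text{ meets } b. \tag{2}$$

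Indeed, $a$ and $t$ are incomparable by (Cz), so $a\to t$ by the definition of $\mathcal Z$. Since $a$ meets $t$ and $z$ misses $t$, condition (Cz) also makes $b$ meet $a$.

Now let $x\to w\to y$ in $\mathcal Z$. If $z$ misses $y$, then (Cz) gives (C) for this path. Otherwise $y\not\subseteq t$, so $y\to t$. Apply (2) to $w\to y\to t$, and then to $x\to w\to t$. This shows that $w$ meets both $y$ and $x$, so (C) holds again. ∎

**Claim B.** *Any two members of $\mathcal F\setminus\mathcal Z$ meet.*

Suppose that $x,y\notin\mathcal Z$ are disjoint. Both meet $z$, so neither contains $z$, and both lie in $\mathcal A_z$. Say $x\to y$.

We have $x\not\subseteq t$, as $x$ meets $z$. We have $t\not\subseteq x$, as $y$ meets $t$. So an arrow joins $x$ and $t$, and it is $t\to x$ because $x\notin\mathcal Z$.

The path $t\to x\to y$ violates (Cz): its ends meet, but $x$ misses $y$ and $z$ misses $t$. ∎

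By Claim A, Lemma 7 gives intervals $I_x$ for $x\in\mathcal Z$. Add a point $0$ to form the circle $C=\{0,1,\dots,2|\mathcal Z|\}$. Assign the arc $I_x$ to each $x\in\mathcal Z$. If $x\in\mathcal F\setminus\mathcal Z$, then $\bar x\in\mathcal Z$ by Claim B, and we assign to $x$ the arc $C\setminus I_{\bar x}$.

These arcs represent $H$:

- If $x,y\in\mathcal Z$, their arcs meet exactly when they do, by Lemma 7.
- If $x\notin\mathcal Z$ and $y\in\mathcal Z$, their arcs are disjoint exactly when $I_y\subseteq I_{\bar x}$. By Lemma 7 this means $y\subseteq\bar x$, that is, $x$ misses $y$.
- If $x,y\notin\mathcal Z$, they meet by Claim B, and both arcs contain $0$.

So $H$, and with it the induced subgraph $G$, is a circular-arc graph. This completes the proof of Theorem 1. ∎

## 6. The certifying algorithm

The proof also gives the algorithmic theorem of [4].

**Corollary 8.** *Given a graph on $n$ vertices, one can find in $O(n^3)$ time either a circular-arc representation or a certificate that none exists. The certificate is an anchored invertible pair, with its walks, in the completion of the graph obtained by deleting universal vertices and keeping one vertex from each twin class.*

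*Proof.* These deletions create no new universal vertices or twins. Deleted vertices can be restored in a representation by using the whole circle or copying an arc. If no vertex remains, we are done. Otherwise, let $G$ be the remaining graph.

Compute all neighbourhood inclusions of $G$, and then all spanning pairs, in $O(n^3)$ time. The sets of Lemma 2 need not be constructed, since for $u,v\in V(G)$ tightness gives:

- $u$ misses $\bar v$ exactly when $N_G[u]\subseteq N_G[v]$;
- $\bar u$ misses $\bar v$ exactly when $\{u,v\}$ is spanning in $G$;
- $u=\bar v$ exactly when $\{u,v\}$ is a circular pair of $G$.

This determines $H$, which has at most $2n$ vertices. It also determines inclusion in $\mathcal F$, because $x\subseteq y$ exactly when $x$ misses $\bar y$.

Choose a minimal $z$ and find the components of $\Gamma_z$, which has $O(n^2)$ vertices and $O(n^3)$ edges. As in Lemma 4, we obtain either a $z$-invertible pair with walks of length $O(n^2)$, or a $z$-coherent orientation.

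In the second case, form $\mathcal Z$ and perform the $O(n)$ pivots, each in $O(n^2)$ time. Then sort the endpoints and output the arcs of Section 5. ∎

The arXiv version of [4] states an $O(n^4)$ bound, and the conference version is cited with an $O(n^3)$ bound in [12], so I claim no improvement in running time. The algorithm in [4] calls a separate recognition algorithm to obtain the arcs, whereas this one produces both certificates itself.

## References

1. N. Ailon, M. Charikar and A. Newman, Aggregating inconsistent information: ranking and clustering, *J. ACM* 55 (2008).
2. Y. Cao and T. Krawczyk, Characterization of circular-arc graphs: II. McConnell flipping, arXiv:2408.10892; III. Chordal graphs, arXiv:2409.02733.
3. B. Dushnik and E. W. Miller, Partially ordered sets, *Amer. J. Math.* 63 (1941), 600–610.
4. M. Francis, P. Hell and J. Stacho, Forbidden structure characterization of circular-arc graphs and a certifying recognition algorithm, *Proc. SODA 2015*; arXiv:1408.2639. Section numbers refer to the arXiv version.
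5. A. Ghouila-Houri, Caractérisation des graphes non orientés dont on peut orienter les arêtes de manière à obtenir le graphe d'une relation d'ordre, *C. R. Acad. Sci. Paris* 254 (1962), 1370–1371.
6. M. C. Golumbic, *Algorithmic Graph Theory and Perfect Graphs*, Academic Press, 1980.
7. P. Hell and J. Huang, Lexicographic orientation and representation algorithms for comparability graphs, proper circular arc graphs, and proper interval graphs, *J. Graph Theory* 20 (1995), 361–374.
8. W.-L. Hsu, $O(m\cdot n)$ algorithms for the recognition and isomorphism problems on circular-arc graphs, *SIAM J. Comput.* 24 (1995), 411–439.
9. H. Kaplan and Y. Nussbaum, A simpler linear-time recognition of circular-arc graphs, *Algorithmica* 61 (2011), 694–737.
10. J. Köbler, S. Kuhnert and O. Verbitsky, On the isomorphism problem for Helly circular-arc graphs, arXiv:1402.4642.
11. R. M. McConnell, Linear-time recognition of circular-arc graphs, *Algorithmica* 37 (2003), 93–147.
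12. M. D. Safe, Essential obstacles to Helly circular-arc graphs, arXiv:1612.01513.
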